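\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Relative hyperbolization and $\CAT(-1)$ spaces]
{Relative strict hyperbolization and $\CAT(-1)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek proved that relative strict hyperbolization produces relatively
hyperbolic groups. We determine exactly when this coarse negative curvature
comes from a curvature bound. Such a group acts geometrically finitely on a
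proper $\CAT(-1)$ space, with the given peripheral structure, if and only if its
peripheral subgroups act properly on proper $\CAT(0)$ spaces. It is a $\CAT(-1)$
group, or a $\CAT(0)$ group, if and only if its peripheral subgroups are. The
main tool is a construction that replaces a vertex of a $\CAT(-1)$ complex by an
arbitrary $\CAT(0)$ space on which the stabilizer of the vertex acts.
\end{abstract}
\maketitle

\section{Introduction}

The strict hyperbolization of Charney and Davis~\cite{CD} converts a finite
simplicial complex into a locally $\CAT(-1)$ one without changing its local
topology. Its relative version~\cite{DJW,Bel} starts from a finite connected
complex $K$ and a nonempty subcomplex $L$. It returns a pair $(R_K,R_L)$ in which
$R_L$ is a subdivision of $L$ whose components are $\pi_1$-injective in $R_K$.
If $K$ is a manifold with boundary $L$, then $R_K$ is a manifold with boundary
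$R_L$. We write $G=\pi_1(R_K)$, and denote by $P_1,\dots,P_m$ those fundamental
groups of components of $R_L$ that are infinite.

Belegradek~\cite[Theorem 1.1]{Bel} proved that $G$ is hyperbolic relative to
$P_1,\dots,P_m$. In other words, $G$ acts geometrically finitely on a proper
Gromov hyperbolic space, and the maximal parabolic subgroups are the conjugates of
the $P_i$. This says nothing about curvature on small scales. A $\CAT(-1)$ space
does occur in his proof, but it is not proper, and each $P_i$ fixes a point of
it. Our main theorem shows that any obstruction to a proper $\CAT(-1)$ model lies
in the groups $P_i$. A \emph{$\CAT(\kappa)$ group} is a group that acts properly
and cocompactly by isometries on a proper $\CAT(\kappa)$ space.

\begin{thm}\label{thm: main}
Let $(R_K,R_L)$ be obtained by relative strict hyperbolization.
\begin{enumerate}
\item[(i)] $G$ acts geometrically finitely on a proper $\CAT(-1)$ space, with the
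conjugates of $P_1,\dots,P_m$ as its maximal parabolic subgroups, if and only if
each $P_i$ acts properly by isometries on some proper $\CAT(0)$ space.
\item[(ii)] $G$ is a $\CAT(-1)$ group if and only if each $P_i$ is.
\item[(iii)] $G$ is a $\CAT(0)$ group if and only if each $P_i$ is.
\end{enumerate}
\end{thm}

Nothing is assumed about the triangulation or the Charney--Davis building block,
and the spaces on which the $P_i$ act need not be manifolds or polyhedra. The
condition in (i) holds for all $\CAT(0)$ groups and all discrete subgroups of
$GL_n(\R)$, hence for all virtually polycyclic groups. For example, if $R_K$ is a
manifold whose boundary components are nonpositively curved manifolds or
infrasolvmanifolds, then $R_K$ is homotopy equivalent to a complete, locally
compact, locally $\CAT(-1)$ space whose cusps correspond to these components.
In (ii) and (iii) it would not suffice to assume the $P_i$ hyperbolic, in view of
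the hyperbolic group without geometric $\CAT(0)$ actions constructed
in~\cite{OAI}.

Here is how Theorem~\ref{thm: main} relates to earlier work. Relative
hyperbolicity of such groups was predicted by Gromov~\cite{Gro}, and a weak form
was proved by Szczepa\'nski~\cite{Szc} before the theorem of~\cite{Bel}. Lafont and
Ruffoni~\cite{LR} showed, under a mild condition on $(K,L)$, that $G$ is
virtually compact special when the $P_i$ are hyperbolic and virtually compact
special; see~\cite{AOS} for a similar result about another procedure. Their
action of $G$ on a cube complex for general $P_i$ is not proper.
Ontaneda~\cite{Ont} obtained complete negatively curved Riemannian metrics, which
is a stronger conclusion than that of (i), but he needs a sufficiently large building block
and a special smooth boundary, such as an almost flat one; see
also~\cite{Bel13}. Hu~\cite{Hu} gave a different, non-strict, relative
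hyperbolization that preserves polyhedral metrics of nonpositive curvature.

The ``if'' statements follow from a general combination theorem.

\begin{thm}\label{thm: blow up}
Let a group $\Gamma$ act by cellular isometries on a $\CAT(-1)$ piecewise
hyperbolic complex $X$, with finitely many orbits of cells and with finite
stabilizers of all cells of positive dimension. Let $p_1,\dots,p_m$ represent the
orbits of vertices with infinite stabilizer. Fix $\kappa\in\{0,-1\}$, and let
each stabilizer $\Gamma_{p_i}$ act isometrically on a complete $\CAT(\kappa)$
space $Y_i$.

Then $\Gamma$ acts isometrically on a complete $\CAT(\kappa)$ space $X'$ in which
a rescaled copy of each $Y_i$ embeds isometrically and
$\Gamma_{p_i}$-equivariantly. If each $Y_i$ is proper and is acted on properly,
then the same holds for $X'$. If in addition the actions on the $Y_i$ are
cocompact, then so is the action on $X'$.
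\end{thm}

The space $X'$ is obtained by blowing up $p_i$ to $Y_i$. Blow-ups of this kind
are familiar in the cubical setting, see e.g.~\cite{MS}. Fujiwara and
Manning~\cite{FM} put curvature bounds on fillings of toral cusps by means of
doubly warped products, and we use similar ambient metrics. The difficulty
here is that the metric on the link of $p_i$ is unrelated to the metric on $Y_i$,
and both may be singular. We do not interpolate between them. Instead we
keep both, and shrink $Y_i$ to the apex of its own cone as we move away from $p_i$.
The curvature of the resulting thin tube is controlled by the Gauss equation of
Alexander and Bishop~\cite{AB06}.

Theorem~\ref{thm: blow up} also applies when $R_K$ is glued to another space,
even if the image of $P_i$ there is distorted.

\begin{cor}\label{cor: glue}
Let $B$ be a finite connected CW-complex, and let $f\colon R_L\to B$ be
$\pi_1$-injective on each component. If $\pi_1(B)$ is a $\CAT(\kappa)$ group with
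$\kappa\in\{0,-1\}$, then so is $\pi_1(R_K\cup_f B)$. In particular, for each
$n\ge 6$ there is a closed aspherical $n$-manifold that cannot be triangulated
and whose fundamental group is a $\CAT(-1)$ group.
\end{cor}

Two matters are not settled here. We do not decide whether a finitely presented
group can fail the condition in Theorem~\ref{thm: main}(i). Also, our spaces
agree with the universal cover of $R_K$ away from the lifts of $R_L$, but are thickened near
them, so we do not obtain a metric on $R_K$ itself.

\begin{quest}
Suppose that $R_K$ is a manifold whose boundary admits a locally $\CAT(0)$
metric. Does the interior of $R_K$ admit a complete locally $\CAT(-1)$ metric?
\end{quest}

The paper is organized as follows. Sections~\ref{sec: rel} and~\ref{sec: cones}
review relative strict hyperbolization, cones and warped products.
Section~\ref{sec: almost} gives a curvature criterion for subsets of $\CAT(-1)$
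spaces. The local construction is in Section~\ref{sec: local}. In
Section~\ref{sec: global} we prove Theorem~\ref{thm: blow up}, the ``if'' parts
of Theorem~\ref{thm: main}, and Corollary~\ref{cor: glue}. The ``only if'' parts
are proved in Section~\ref{sec: core}.

\section{Relative strict hyperbolization}\label{sec: rel}

Attach to $K$ a cone over each component of $L$, and apply strict
hyperbolization. The result is a finite, piecewise hyperbolic, locally $\CAT(-1)$
complex. Deleting small open balls around the cone points gives $R_K$, and $R_L$
is the union of the boundary spheres of these balls.

Let $\bar R_K$ be the universal cover of $R_K$, with a hyperbolic cone attached
along each component of the preimage of $R_L$. We use the following facts
from~\cite[Sections 4 and 5]{Bel}, which build on~\cite{DJW}.
\begin{itemize}
\item $\bar R_K$ is a piecewise hyperbolic $\CAT(-1)$ complex.
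\item $G$ acts on $\bar R_K$ by cellular isometries, with finitely many orbits of
cells, and freely away from the cone points.
\item The stabilizers of the cone points are the conjugates of the fundamental
groups of the components of $R_L$.
\end{itemize}
Thus the action of $G$ on $\bar R_K$ satisfies the hypotheses of
Theorem~\ref{thm: blow up}, with $\Gamma_{p_i}=P_i$.

\section{Cones and warped products}\label{sec: cones}

From now on $\CAT(\kappa)$ spaces are assumed complete. Derivatives of functions
on metric spaces are taken along unit speed geodesics.

Let $\La$ be a $\CAT(1)$ space, in which infinite distances are allowed, and put
$\theta(\ell,\ell')=\min\{d(\ell,\ell'),\pi\}$. The Euclidean cone $\mathcal K(\La)$ is
$\CAT(0)$ and the hyperbolic cone $\mathcal C(\La)$ is $\CAT(-1)$, by Berestovskii's
theorem~\cite[II.3.14]{BH}. We write points of $\mathcal C(\La)$ as $(r,\ell)$, and
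points of $\mathcal K(\La)$ as $t\ell$. The apex is $o$, and
\[
|t\ell|=t,\qquad \langle t\ell,t'\ell'\rangle=tt'\cos\theta(\ell,\ell').
\]
A geodesic in either cone lies in a planar sector over a geodesic of $\La$, or in
the union of two rays that form a line through the apex. In particular,
$\cosh r$ satisfies $f''=f$ on $\mathcal C(\La)$.

The warped product $B\times_fF$ is $B\times F$ with the length metric defined by
$d_B^2+f^2d_F^2$. We need the following theorem of Alexander and
Bishop~\cite{AB04}, \cite[Theorem 2.2]{AB16}.

\begin{enumerate}
\item[(W)] Let $\kappa\le0$, let $B$ be $\CAT(\kappa)$, and let $f\colon B\to(0,\infty)$ be
Lipschitz on bounded sets with $f''+\kappa f\ge0$. If $F$ is
$\CAT(\kappa\cdot(\inf f)^2)$, then $B\times_fF$ is $\CAT(\kappa)$.
\end{enumerate}

Any geodesic segment $I\subset F$ is a $1$-Lipschitz retract of $F$, so
$B\times_fI$ is isometrically embedded in $B\times_fF$. Hence, in the setting of
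(W), every geodesic lies in such a subset.

In $\mathcal C(\La)\times_{\cosh r}F$ the distance between $(r,\ell,e)$ and
$(r',\ell',e')$ is given by
\begin{equation}\label{eq: dist}
\cosh d=\cosh r\cosh r'\cosh d_F(e,e')-\sinh r\sinh r'\cos\theta(\ell,\ell').
\end{equation}
To see this, use polar coordinates to map $\mathcal C(\La)$ to $\HH^2$ by
$(r'',\ell'')\mapsto(r'',\theta(\ell,\ell''))$. This map is $1$-Lipschitz,
preserves $r$, and is isometric on the sector or line spanned by $\ell,\ell'$. So
the distance can be computed in $\HH^2\times_{\cosh r}\R=\HH^3$, where
\eqref{eq: dist} is the usual formula in Fermi coordinates.

Now let $Y$ be another $\CAT(1)$ space, write points of $\mathcal C(Y)$ as $(s,y)$, and put
\[
Z=\mathcal C(\La)\times_{\cosh r}\mathcal C(Y).
\]
By (W), $Z$ is $\CAT(-1)$. Define \emph{Klein coordinates} on $Z$ by
\[
\xi=\frac{\tanh r}{\cosh s}\,\ell\in \mathcal K(\La),\qquad \eta=(\tanh s)\,y\in \mathcal K(Y).
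\]
They identify $Z$ with the open unit ball of the product $\mathcal K(\La)\times \mathcal K(Y)$.
Let $d_0$ be the product metric, and call its geodesics \emph{straight segments}.

\begin{lem}\label{lem: klein}
Up to parametrization, the geodesics of $Z$ are the straight segments. On the
convex set $\{|\xi|^2+|\eta|^2\le\frac12\}$ we have $d_0\le d_Z\le2d_0$.
\end{lem}

\begin{proof}
Formula \eqref{eq: dist} becomes
\[
\cosh d_Z=\frac{1-\langle\xi,\xi'\rangle-\langle\eta,\eta'\rangle}
{\sqrt{(1-|\xi|^2-|\eta|^2)(1-|\xi'|^2-|\eta'|^2)}}.
\]
Any two points lie in a product of two convex planar sectors or lines. Such a
product embeds in $\R^4$ preserving inner products, and the formula is then that
of the Klein model of $\HH^4$, where both claims are standard.
\end{proof}

The lemma applies in particular to $\mathcal C(\La)\times_{\cosh r}\R$, since $\R$ is the
cone over two points at distance $\pi$.

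\section{Almost convex subsets}\label{sec: almost}

The Gauss equation of Alexander and Bishop~\cite[Theorem 1]{AB06}, which sharpens
a result of Lytchak~\cite{Lyt}, says the following. Let $\Omega$ be a subset of a
space of curvature $\le\kappa$ that is complete in its length metric $d_\Omega$.
If
\[
d_\Omega\le d+\tfrac{A^2}{24}\,d^3+o(d^3)
\]
for all sufficiently close pairs of points, then $(\Omega,d_\Omega)$ has curvature
$\le\kappa+A^2$. We use it through the next lemma, whose midpoint argument is in
the spirit of~\cite{Lyt}.

\begin{lem}\label{lem: chord}
Let $\Omega$ be a closed subset of a $\CAT(-1)$ space, and let $\alpha=1/12$.
Suppose that every constant speed geodesic $\gamma$, parametrized by $[0,1]$ and
with endpoints in $\Omega$, satisfies
\[
\dist(\gamma(\tau),\Omega)\le\alpha\,\tau(1-\tau)\,d(\gamma(0),\gamma(1))^2 .
\]
Then $d_\Omega\le d+3\alpha^2d^3$ whenever $d\le 6$, and $(\Omega,d_\Omega)$ has
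curvature $\le-1/2$.
\end{lem}

\begin{proof}
Let $a,b\in\Omega$ with $0<d=d(a,b)\le 6$, so that $\alpha^2d^2\le1/4$. Let $z$ be
their midpoint, and put $h=\dist(z,\Omega)\le\alpha d^2/4$. For small $\tau>0$
choose $w\in\Omega$ with $d(z,w)^2\le h^2+\tau^2$. Let $\gamma$ be the geodesic
from $w$ to $a$, and let $D$ be its length. By hypothesis
$d(z,\gamma(\tau))\ge h-\alpha\tau D^2$. Together with the $\CAT(0)$ inequality
this gives
\[
h^2-2\alpha h\tau D^2\le d(z,\gamma(\tau))^2
\le h^2+\tau^2+\tau d^2/4-\tau(1-\tau)D^2 .
\]
Thus $(1-\tau-\alpha^2d^2/2)D^2\le d^2/4+\tau$, and the same holds with $b$ in
place of $a$. For $\tau$ small enough, $w$ is therefore within
$\frac d2(1+\alpha^2d^2)$ of both $a$ and $b$.

Iterating, we obtain chains of $2^k$ steps in $\Omega$ from $a$ to $b$, each
refining the previous one. The steps have length at most $d_k$, where $d_0=d$ and
$d_{k+1}=\frac{d_k}2(1+\alpha^2d_k^2)$. Since $d_k\le(5/8)^kd$, we get
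\[
2^kd_k\le d\exp\left(\tfrac{64}{39}\alpha^2d^2\right)\le d\,(1+3\alpha^2d^2).
\]
The chains converge to a curve in $\Omega$ of at most this length. This proves the
inequality, which also shows that $d_\Omega$ is complete. The Gauss equation
applies to each component of $\Omega$ with $A^2=72\alpha^2=1/2$.
\end{proof}

\section{Blowing up a cone point}\label{sec: local}

\begin{prop}\label{prop: local}
Let $\kappa\in\{0,-1\}$ and $0<\tanh\rho\le1/2$. Let a group $P$ act properly and
cocompactly by cellular isometries on a nonempty, locally finite, $\CAT(1)$,
piecewise spherical complex $\La$. Let $P$ also act isometrically on a
$\CAT(\kappa)$ space $Y$. Then there is a complete contractible length space $M$,
with an isometric $P$-action and an invariant $1$-Lipschitz function
$r\colon M\to[0,\rho]$, such that:
\begin{enumerate}
\item[(a)] $M$ has curvature $\le\kappa/2$;
\item[(b)] for some $\rho'<\rho$, the set $\{r>\rho'\}$ is identified with
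$\{\rho'<r\le\rho\}\subset \mathcal C(\La)$, equivariantly and preserving lengths;
\item[(c)] a rescaled copy of $Y$ embeds equivariantly in $\{r=0\}$ by a local
isometry into $M$;
\item[(d)] if $Y$ is proper and $P$ acts properly on it, then $M$ is locally
compact, $P$ acts properly on $M$, and $M$ lies within finite distance of $Y$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. We build $M$ inside
$Z=\mathcal C(\La)\times_{\cosh r}\mathcal C(Y)$, on which $P$ acts diagonally, as a union of two
pieces. The inner piece $N$ avoids the apex of $\mathcal C(Y)$ and contains a copy of $Y$.
The outer piece comes from a thin tube $T$ that moves to the apex of $\mathcal C(Y)$ as $r$ grows.
Throughout,
\[
\om=\tfrac1{10}\tanh\rho\le\tfrac1{20},\qquad \e=\om^2/2 .
\]

\subsection*{Step 1: averaging over the link}
Each $x\in\La$ has a neighborhood isometric to a ball around the apex of a
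spherical cone~\cite[I.7.39]{BH}. There $\cos d(x,\cdot)$ satisfies $f''=-f$.
Composing with a smooth cutoff gives a compactly supported function $\ge0$ that is
positive at $x$, is smooth along geodesics, and has bounded first and second
derivatives. Take a finite sum of such functions whose $P$-translates have no common
zero, and divide it by the sum of its translates. We obtain a function
$\varphi\ge0$ with the same regularity, with compact support $S$, and with
\[
\sum_{g\in P}\varphi(g^{-1}\ell)=1\quad\text{for all }\ell\in\La .
\]
Fix $y_0\in Y$. For a $1$-Lipschitz function $\psi\colon Y\to\R$ define
\[
\bar\psi(\ell)=\sum_{g\in P}\varphi(g^{-1}\ell)\,\psi(gy_0).
\]
For each $\ell$ choose $g_\ell\in P$ with $\ell\in g_\ell S$, and put
$y_\ell=g_\ell y_0$. This choice is used only in estimates.

The set $F=\{g:gS\cap S\ne\emptyset\}$ is finite. If $\ell\in gS$, then
$g_\ell^{-1}g\in F$, so $d(gy_0,y_\ell)\le\Delta:=\max_{g'\in F}d(y_0,g'y_0)$. We have
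\[
\bar\psi(\cdot)-\psi(y_\ell)=\sum_g\varphi(g^{-1}\cdot)\bigl(\psi(gy_0)-\psi(y_\ell)\bigr).
\]
At $\ell$, this function and its first two derivatives are bounded by $\Delta$
times a constant that depends only on $\varphi$ and $F$. Shrinking the metric of $Y$
preserves the $\CAT(\kappa)$ condition and makes $\Delta$ as small as we wish. So
we may assume that, for all $\ell$ and all $1$-Lipschitz $\psi$,
\begin{equation}\label{eq: average}
|\bar\psi(\ell)-\psi(y_\ell)|\le\e,\qquad|\bar\psi'|\le\e,\qquad|\bar\psi''|\le\e .
\end{equation}
The metric on $Y$ is now fixed.

\subsection*{Step 2: the tube}
Let $u_y\in \mathcal K(Y)$ be the point at distance $1$ from the apex in direction $y$. The
function $y'\mapsto d(u_y,u_{y'})$ is $1$-Lipschitz with values in $[0,2]$. Let
$B_y\colon\La\to[0,2]$ be its average, as in Step 1. For $\xi=|\xi|\ell\in \mathcal K(\La)$ with
$0<|\xi|\le10\om$ put
\[
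b_y(\xi)=B_y(\ell)+\tfrac12-|\xi|^2 .
\]
Along a unit speed geodesic in $\{|\xi|\ge\om\}$, the angular coordinate has first
derivative at most $1/\om$ and second derivative at most $2/\om^2$ in absolute
value. By \eqref{eq: average} the second derivative of $B_y(\ell)$ is then at most
$3\e/\om^2=3/2$ in absolute value, whereas $(|\xi|^2)''=2$. So on
$\{\om\le|\xi|\le10\om\}$ the function $b_y$ is concave along geodesics, and it is bounded together with
its first two derivatives, uniformly in $y$.

Fix a smooth function $\mu\colon\R\to[0,1]$ that equals $1$ on $[2\om,5\om]$ and vanishes
outside $(\om,6\om)$. For a constant $\delta\in(0,1/100]$, to be chosen below, put
$m(\xi)=\delta\mu(|\xi|)$. Define
\[
T_\xi=\{\eta\in \mathcal K(Y):\ d(\eta,m(\xi)u_y)\le m(\xi)b_y(\xi)\ \text{ for all }y\in Y\},
\]
which means $T_\xi=\{o\}$ when $m(\xi)=0$. In Klein coordinates, let
\[
T=\{(\xi,\eta):\ |\xi|\le10\om,\ \eta\in T_\xi\}\subset Z .
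\]
This set is closed and $P$-invariant, and each $T_\xi$ is convex. There is a
constant $C_1$, independent of $y$ and $\delta$, such that the first two
derivatives of $m$ and of $mb_y$ are bounded by $C_1\delta$.

Put $c_\xi=m\,u_{y_\ell}$, where $m=m(\xi)$. Since
$\frac14\le\frac12-|\xi|^2\le\frac12$ and $\e\le\frac18$, \eqref{eq: average} gives
\begin{equation}\label{eq: slack}
d(c_\xi,mu_y)\le mb_y(\xi)-m/8\quad\text{for all }y,\qquad b_{y_\ell}(\xi)\le5/8 .
\end{equation}
So $T_\xi$ contains $c_\xi$ and lies in the ball of radius $5m/8$ around it.
Consequently, if $m>0$ and $\eta=|\eta|\,y\in T_\xi$, then
\begin{equation}\label{eq: fiber}
3m/8\le|\eta|\le13m/8,\qquad d(y,y_\ell)\le\arcsin(5/8)<1 .
\end{equation}
In particular $T$ lies in $\{|\xi|^2+|\eta|^2\le\frac12\}$, and
\begin{equation}\label{eq: r}
|\xi|\le\tanh r\le\tfrac{11}{10}|\xi|\quad\text{on }T .
\end{equation}

We claim that for $\eta\in \mathcal K(Y)$ and $\lambda>0$,
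\begin{equation}\label{eq: error}
d(\eta,mu_y)\le mb_y(\xi)+\lambda\ \text{ for all }y\quad\Longrightarrow\quad
\dist(\eta,T_\xi)\le5\lambda .
\end{equation}
Indeed, move $\eta$ towards $c_\xi$ by the fraction $\lambda/(\lambda+m/8)$ of the
distance. By \eqref{eq: slack} and convexity of distance functions, the new point
lies in $T_\xi$. Since $d(\eta,c_\xi)\le5m/8+\lambda$, we have moved by at most
$5\lambda$. One consequence of \eqref{eq: error} is that $T_\xi$ depends
continuously on $\xi$ in the Hausdorff metric.

\begin{lem}\label{lem: tube}
A geodesic of $Z$ that has endpoints in $T$ and lies in
$\{2\om\le|\xi|\le5\om\}$ is contained in $T$. If $\delta$ is small enough, then
$T$ satisfies the hypothesis of Lemma~\ref{lem: chord}.
\end{lem}

\begin{proof}
Let $(\xi_\tau,\eta_\tau)$, $\tau\in[0,1]$, be a linearly parametrized straight
segment with endpoints in $T$, and let $l=d(\xi_0,\xi_1)$. Put
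$\hat m_\tau=(1-\tau)m(\xi_0)+\tau m(\xi_1)$. The path $\hat m_\tau u_y$ is a
linearly parametrized geodesic, so convexity of the metric of $\mathcal K(Y)$ gives
\[
d(\eta_\tau,\hat m_\tau u_y)\le(1-\tau)\,(mb_y)(\xi_0)+\tau\,(mb_y)(\xi_1).
\]
On $\{2\om\le|\xi|\le5\om\}$ the function $m$ is constant and $b_y$ is concave.
This proves the first claim.

In general, $m$ and $mb_y$ each differ from their linear interpolations by at
most $\frac12C_1\delta\,\tau(1-\tau)l^2$. Hence
\[
d(\eta_\tau,m(\xi_\tau)u_y)\le(mb_y)(\xi_\tau)+C_1\delta\,\tau(1-\tau)l^2 ,
\]
and \eqref{eq: error} yields
$\dist(\eta_\tau,T_{\xi_\tau})\le5C_1\delta\,\tau(1-\tau)l^2$.

Let $d$ be the $Z$-length of the segment, and let $\sigma\in[0,1]$ be the
parameter proportional to $Z$-arclength. Lemma~\ref{lem: klein} gives $l\le d$,
$\tau\le2\sigma$ and $1-\tau\le2(1-\sigma)$. So the $Z$-distance to $T$ is at most
$40C_1\delta\,\sigma(1-\sigma)d^2$, and it suffices to take $40C_1\delta\le1/12$.
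\end{proof}

We fix such a $\delta$.

\subsection*{Step 3: the inner piece}
Define $s_0,s_1,r_1$ by $\tanh s_0=\delta/4$, $\tanh s_1=2\delta$ and
$\tanh r_1=3\om$. Put
\[
E=[s_0,s_1]\times_{\sinh s}Y,\qquad W=\mathcal C(\La)\times_{\cosh r}E .
\]
Since $\sinh s_0\le1$, two applications of (W) show that $E$ and $W$ are
$\CAT(\kappa)$. The space $W$ is the subset $\{s_0\le s\le s_1\}$ of $Z$ with its
length metric. The two metrics define the same topology, and they agree locally
where $s_0<s<s_1$.

Let $e_y=(s_0,y)\in E$. The warping function of $E$ is smallest at $s_0$, so
$d_E(e_y,e_{y'})=(\sinh s_0)\,d(y,y')$. This is a $1$-Lipschitz function of $y'$.
Let $A_y\colon\La\to\R$ be its average. Define $N\subset W$ as the set of all
$(r,\ell,e)$ with $r\le r_1$ and
\begin{equation}\label{eq: N}
\tanh r\le\exp\bigl(1+A_y(\ell)-d_E(e,e_y)\bigr)\quad\text{for all }y\in Y .
\end{equation}
The set $N$ is closed and $P$-invariant, and it contains $\{r=0\}=\{o\}\times E$. The purpose
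of \eqref{eq: N} is to make $N$ locally compact under the hypotheses of (d).

\begin{lem}\label{lem: N}
The set $N$ is convex in $W$. It contains every point of $T$ with $r\le r_1$ and
$|\xi|\ge2\om$.
\end{lem}

\begin{proof}
A geodesic of $W$ lies in $\mathcal C(\La)\times_{\cosh r}I$ for a geodesic segment
$I\subset E$, which we parametrize by arclength as $e(u)$. By
Lemma~\ref{lem: klein} the geodesic is a straight segment in the coordinates
$\zeta=(\tanh r/\cosh u)\,\ell$ and $v=\tanh u$. The condition $r\le r_1$ reads
$|\zeta|\le3\om\sqrt{1-v^2}$, which defines a convex set. Condition \eqref{eq: N} reads
\[
|\zeta|\,k(\ell)\le\frac{\exp(-d_E(e(u),e_y))}{\cosh u},\qquad\text{where }k=\exp(-1-A_y).
\]
By \eqref{eq: average} we have $k''+k\ge0$. This makes the left side convex along
geodesics of $\mathcal K(\La)$ that miss the apex. It is also convex along geodesics
through the apex, because $k>0$.

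The function $d_E(e(u),e_y)$ is convex and $1$-Lipschitz in $u$, so it is a
supremum of functions $a+bu$ with $|b|\le1$. The right side is therefore an infimum
of functions
\[
\frac{\exp(-a-bu)}{\cosh u}=\exp(-a)\,(1-v)^{(1+b)/2}(1+v)^{(1-b)/2}.
\]
These are concave in $v$, being multiples of weighted geometric means. Hence $N$ is
convex.

At a point of $T$ with $r\le r_1$ and $|\xi|\ge2\om$ we have $m=\delta$. By
\eqref{eq: fiber}, $s_0<s<s_1$, and the $E$-coordinate $e$ satisfies
$d_E(e,e_{y_\ell})\le s_1+\sinh s_0\le1/2$. By \eqref{eq: average},
\[
d_E(e,e_y)\le\tfrac12+d_E(e_{y_\ell},e_y)\le1+A_y(\ell),
\]
so \eqref{eq: N} holds.
\end{proof}

\subsection*{Step 4: the space $M$ and its curvature}
Put
\[
M=N\cup\bigl(T\cap\{r\ge r_1\}\bigr)\subset Z,
\]
with the induced length metric. It is closed in $Z$, hence complete. By
\eqref{eq: r}, $M\subset\{r\le\rho\}$, and (b) holds with $\tanh\rho'=7\om$. The map
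$y\mapsto(o,e_y)$ gives (c). To prove (a), let $z\in M$.

If $r(z)<r_1$ or $z\notin T$, then $M$ agrees with $N$ near $z$, so it is locally
$\CAT(\kappa)$ there. If $r(z)>r_1$, then $M$ agrees with $T$ near $z$, and it has
curvature $\le-1/2$ there by Lemmas~\ref{lem: chord} and~\ref{lem: tube}.

Finally, let $r(z)=r_1$ and $z\in T$. By \eqref{eq: r} and \eqref{eq: fiber}, $z$
lies in the open set $\{2\om<|\xi|<5\om,\ s_0<s<s_1\}$. Take a small closed ball
$U\subset Z$ around $z$ inside this set, on which $d_W=d_Z$. By
Lemmas~\ref{lem: tube} and~\ref{lem: N}, the sets $N\cap U$ and $T\cap U$ are closed
and convex in the $\CAT(-1)$ space $U$, both contain $z$, and their union is
$M\cap U$. With its length metric this union is the gluing of the two sets along their
intersection. It is $\CAT(-1)$ by Reshetnyak's theorem~\cite[II.11.1]{BH}.

This proves (a). In all three cases we also see that, near $z$, the length metric
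induces the subspace topology of $Z$.

\subsection*{Step 5: contractibility}
The points of $M$ with $|\xi|\ge4\om$ lie in $T$. Move such a point by shrinking
$\xi$ radially until $|\xi|=4\om$, at each moment replacing the initial $\eta$ by
its nearest point in the current fiber $T_\xi$. The fibers are closed convex sets that vary
continuously, so this is a deformation retraction of $M$ onto
$M\cap\{|\xi|\le4\om\}$.

Next, scale $\xi$ to the apex, keeping $\eta$ fixed. This decreases $r$ and keeps
the other coordinates, so it preserves $N$. A point of
$T\cap\{r\ge r_1,\ |\xi|\le4\om\}$ stays in $T$ until $r=r_1$, because along the way
$m=\delta$ and each $b_y$ increases. At that moment it lies in $N$ by
Lemma~\ref{lem: N}. So $M$ deformation retracts onto $\{o\}\times E$, which is
contractible.

\subsection*{Step 6: properness}
Assume the hypotheses of (d). Then $E$ is proper, and $P$ acts properly on it.

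Let $(r_j,\ell_j,e_j)$ be a bounded sequence in $N$. After passing to a
subsequence, $e_j$ and $r_j$ converge. If $r_j\to0$, the sequence converges.
Otherwise take $y=y_{\ell_j}$ in \eqref{eq: N}. Since $A_{y_\ell}(\ell)\le\e$, we get
\[
d_E(e_j,e_{y_{\ell_j}})\le2-\log\tanh r_j ,
\]
so the points $y_{\ell_j}$ are bounded in $Y$. Hence the elements $g_{\ell_j}$ lie
in a finite set, and the $\ell_j$ lie in a compact set. Thus $N$ is proper. The
group $P$ acts properly on $N$ because $N$ maps equivariantly to $E$. Every point
of $N$ is within $r_1+s_1$ of the copy of $Y$.

By \eqref{eq: fiber}, the equivariant projection $T\cap\{r\ge r_1\}\to\La$ is a
proper map. So this piece is locally compact, and $P$ acts on it properly and
cocompactly. As $M$ is the union of the two closed invariant pieces, (d) follows.
This completes the proof of Proposition~\ref{prop: local}.\qed

\section{Proving geometric finiteness}\label{sec: global}

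\begin{proof}[Proof of Theorem~\ref{thm: blow up}]
We may assume that $X$ is not a point. Let $V$ be the set of vertices with
infinite stabilizer. A cell with finite stabilizer is a face of only finitely
many cells, since there are finitely many orbits. Hence $X$ is locally finite
away from $V$. For $p\in V$ the link $\La_p$ is locally finite, and $\Gamma_p$ acts
on it properly and cocompactly. The link is $\CAT(1)$ by~\cite[II.5.2]{BH}.

Choose $\rho$ with $\tanh\rho\le1/2$ so small that the balls $B(p,2\rho)$, $p\in V$,
are disjoint and isometric to balls around the apex of
$\mathcal C(\La_p)$~\cite[I.7.39]{BH}. Let $X_0$ be the complement of the open balls
$B(p,\rho)$. It is locally compact, and $\Gamma$ acts on it properly and
cocompactly.

Apply Proposition~\ref{prop: local} to $\Gamma_{p_i}$, $\La_{p_i}$ and $Y_i$, and
call the result $M_i$. The space $\bigsqcup_i\Gamma\times_{\Gamma_{p_i}}M_i$ has one
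component $M_p$ for each $p\in V$, containing a copy $Y_p$ of the corresponding
rescaled $Y_i$. Glue each $M_p$ to $X_0$ along $\{r=\rho\}$, and let $X'$ be the
resulting length space, with its $\Gamma$-action.

By (b), $X'$ agrees with $X$ on a uniform neighborhood of $X_0$. So $X'$ is
complete, and by (a) it has curvature $\le\kappa/2$. Both $X$ and $X'$ arise from
$X_0$ by attaching contractible spaces along the collared subsets $\La_p$. By
van Kampen's theorem, $X'$ is simply connected because $X$ is. By the
Cartan--Hadamard theorem~\cite[II.4.1]{BH}, $X'$ is $\CAT(\kappa/2)$, and we rescale
it to be $\CAT(\kappa)$. The local isometries $Y_p\to X'$ are isometric
embeddings~\cite[II.4.14]{BH}.

If the $Y_i$ are proper and are acted on properly, then by (d) the space $X'$ is locally
compact, hence proper, and $\Gamma$ acts properly on it. If the actions on the
$Y_i$ are also cocompact, then so are those on the $M_i$, which lie within finite
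distance of $Y_i$. Then $\Gamma$ acts cocompactly on $X'$.
\end{proof}

Recall from~\cite{Bow} that a proper action on a proper hyperbolic space is
\emph{geometrically finite} if every boundary point is a conical limit point or a
bounded parabolic point. A parabolic point is \emph{bounded} if its stabilizer
acts cocompactly on its complement in the boundary.

\begin{proof}[Proof of the ``if'' parts of Theorem~\ref{thm: main}]
Parts (ii) and (iii) follow by applying Theorem~\ref{thm: blow up} to the action
of $G$ on $\bar R_K$.

For (i), let $P_i$ act properly on a proper $\CAT(0)$ space $Y_i^0$, and put
\[
Y_i=[0,\infty)\times_{\exp(-t)}Y_i^0 .
\]
This space is $\CAT(-1)$ by (W). It is proper, and $P_i$ acts properly on it. Each
of its geodesic segments lies in a strip $[0,\infty)\times_{\exp(-t)}I$, which is a
convex subset of a horoball in $\HH^2$. So every geodesic ray runs in the
$t$-direction, and $\partial Y_i$ is a single point.

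Let $X'$ be the proper $\CAT(-1)$ space built above from $\bar R_K$ and the $Y_i$.
For $p\in V$ let $\zeta_p\in\partial X'$ be the point at infinity of $Y_p$. A ray that
meets $X_0$ at arbitrarily large times ends at a conical limit point, because
$X_0/G$ is compact. Any other ray eventually stays in one $M_p$. It then remains
within finite distance of $Y_p$, and so it ends at $\zeta_p$.

In a $\CAT(-1)$ space, asymptotic rays come arbitrarily close to each other. The
distance between distinct spaces $M_p$ is positive, so the points $\zeta_p$ are
distinct, and the stabilizer of $\zeta_p$ is $G_p$. This infinite group contains no
loxodromic element, since its orbits accumulate only at $\zeta_p$. So $\zeta_p$ is a
parabolic point.

Let $\zeta\in\partial X'\setminus\{\zeta_p\}$. The geodesic line from $\zeta$ to
$\zeta_p$ comes arbitrarily close to $Y_p$, so it enters $M_p$. It does not lie in $M_p$,
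because $\zeta\ne\zeta_p$. Hence it meets the set $\{r=\rho\}\subset M_p$, on which
$G_p$ acts cocompactly. The points $\zeta$ whose line meets a given compact set form
a compact subset of $\partial X'\setminus\{\zeta_p\}$. Therefore $\zeta_p$ is a bounded
parabolic point.

Since a conical limit point is never parabolic~\cite{Tuk}, the maximal parabolic
subgroups are exactly the groups $G_p$, that is, the conjugates of the $P_i$.
\end{proof}

\begin{rmk}
If each $P_i$ acts cocompactly on $Y_i^0$, then $X'/G$ is quasi-isometric to a
union of $m$ rays, as in Gromov's original definition of relative
hyperbolicity~\cite{Gro}. If the components of $L$ are aspherical, then so is
$R_K$~\cite{DJW,Bel}. In that case $G$ acts freely on $X'$, and $X'/G$ is a complete locally
$\CAT(-1)$ space homotopy equivalent to $R_K$.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor: glue}]
The group $\Gamma=\pi_1(R_K\cup_fB)$ is the fundamental group of a graph of groups
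with vertex groups $G$ and $\pi_1(B)$, and with one edge for each component of
$R_L$. In the Bass--Serre tree, the edges at a vertex of type $G$ correspond to
the cone points of $\bar R_K$. Replace each such vertex by a copy of $\bar R_K$,
and identify each cone point with the corresponding adjacent vertex of type
$\pi_1(B)$. The result consists of $\CAT(-1)$ complexes glued at vertices in the
pattern of a tree, so it is $\CAT(-1)$. The group $\Gamma$ acts on it with finitely
many orbits of cells, and the only nontrivial point stabilizers are conjugates of
$\pi_1(B)$. Now apply Theorem~\ref{thm: blow up}.

For $n\ge6$, Davis, Fowler and Lafont~\cite{DFL} constructed closed aspherical
$n$-manifolds that cannot be triangulated. In the strict version of their
construction (see also~\cite{LR}) the manifold has the form $R_K\cup_fB$. Here $B$
is the strict hyperbolization of a triangulated manifold with boundary, and $f$ is
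a homeomorphism onto $\partial B$. As $B$ is compact and locally $\CAT(-1)$ with
locally convex boundary, the first statement applies.
\end{proof}

\section{Convex cores of peripheral subgroups}\label{sec: core}

The ``only if'' part of Theorem~\ref{thm: main}(i) is clear, since we may restrict
the action to $P_i$. By Belegradek's theorem, the ``only if'' parts of (ii) and
(iii) follow from the next lemma. Its proof convexifies a neighborhood of
an orbit by smoothing the distance function, an idea that goes back to
Anderson~\cite{And}.

\begin{lem}
Let $G$ act properly and cocompactly on a proper $\CAT(0)$ space $X$, and let $P$ be
a peripheral subgroup of a relatively hyperbolic structure on $G$. Then $P$ acts
cocompactly on a nonempty closed convex subset of $X$.
\end{lem}

\begin{proof}
Let $Q=Px_0$ be an orbit. By~\cite{DS}, $X$ is asymptotically tree-graded with
respect to the orbits of the peripheral cosets. So by~\cite[Definition 2.1 and
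Theorem 2.14]{Sis} there is a constant $C$ with the following property. If
$x\in X$, and $q_0\in Q$ realizes $R=\dist(x,Q)$, then
\[
d(x,q)\ge R+d(q_0,q)-C\quad\text{for all }q\in Q .
\]
The orbit $Q$ grows at most exponentially. Hence for $\sigma$ large there is a
constant $C_2$, independent of $x$, such that
\begin{equation}\label{eq: sum}
\sum_{q\in Q}\bigl(1+d(q_0,q)^2\bigr)e^{-\sigma d(x,q)}\le C_2e^{-\sigma R}.
\end{equation}
The function $w(x)=\sum_{q\in Q}e^{-\sigma d(x,q)}$ is continuous and
$P$-invariant, and $e^{-\sigma R}\le w(x)\le C_2e^{-\sigma R}$. So for $c>0$ the
set $\Omega=\{w\ge e^{-\sigma c}\}$ is closed, nonempty and $P$-cocompact. We show
that it is convex when $c$ is large.

Suppose that a unit speed geodesic $\gamma$ with endpoints in $\Omega$ leaves
$\Omega$. Then $w\circ\gamma$ has an interior minimum, say at $x=\gamma(0)$, and
there $R>c$. Put $d_q=d(x,q)$, and let $a_q\in[-1,1]$ be the right derivative of
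$d(\gamma(t),q)$ at $t=0$. The function $d(\gamma(t),q)^2-t^2$ is convex, so
\[
d(\gamma(t),q)\ge h_q(t):=(d_q^2+2a_qd_qt+t^2)^{1/2}.
\]
Therefore $\tilde w(t)=\sum_qe^{-\sigma h_q(t)}$ satisfies
$\tilde w(t)\ge w(\gamma(t))\ge\tilde w(0)$. By \eqref{eq: sum} it can be
differentiated twice term by term near $0$. We conclude that
\begin{equation}\label{eq: min}
\sum_qa_qe^{-\sigma d_q}=0,\qquad
\sum_q\Bigl(\sigma a_q^2-\frac{1-a_q^2}{d_q}\Bigr)e^{-\sigma d_q}\ge0 .
\end{equation}

By the first variation formula~\cite[II.3.6]{BH}, $-a_q$ is the cosine of the
angle at $x$ between $\gamma$ and $[x,q]$. If $\vartheta$ is the Euclidean
comparison angle at $x$ between $q$ and $q_0$, it follows that
\[
|a_q-a_{q_0}|\le2\sin(\vartheta/2)\le d(q,q_0)/R .
\]
By the first relation in \eqref{eq: min} and by \eqref{eq: sum},
\[
\sum_qa_q^2e^{-\sigma d_q}\le\sum_q(a_q-a_{q_0})^2e^{-\sigma d_q}\le C_2R^{-2}e^{-\sigma R}.
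\]
Also $\sum_qd_q^{-1}e^{-\sigma d_q}\ge R^{-1}e^{-\sigma R}$. So the second relation
in \eqref{eq: min} gives $C_2(\sigma+1/R)\ge R$. This is false for large $c$, since
$R>c$.
\end{proof}

A closed convex subset of a proper $\CAT(\kappa)$ space is again proper and
$\CAT(\kappa)$. This completes the proof of Theorem~\ref{thm: main}.

\end{document}
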